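\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\uA}{{\underline{A}}}
\newcommand{\uS}{{\underline{S}}}
\newcommand{\Uin}{U^{\rm in}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The Wave Tank Problem in the Boussinesq Regime]{The Wave Tank Problem in the Boussinesq Regime: Long Time Existence for Dispersive Perturbations of Hyperbolic Systems with Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

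\begin{document}
\maketitle

\begin{small}
\begin{center}{\bf Abstract}\end{center}
In 1998, Bona and Chen proposed to model a wave tank by the BBM--BBM Boussinesq system, with both the elevation and the velocity prescribed at the ends. We prove that the solutions of this problem exist on the time scale $1/\eps$ for which the model is designed, with bounds independent of the dispersion parameter. The theorem holds on an interval or a half-line, for every symmetrizable system of conservation laws with a non-characteristic boundary and a definite dispersion of BBM type. The hyperbolic limit accepts only part of the boundary data. The rest feeds a dispersive boundary layer made of very short waves, whose amplitude is of order one and whose gradient is not uniformly bounded. We control this layer by estimating time derivatives only, under compatibility conditions that are inequalities, and by correcting the energy at top order. On the half-line we also identify the boundary condition that survives in the weakly nonlinear limit, and we compute the energy stored in the layer.

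\bigskip
\noindent{\bf Keywords:} Boussinesq system, Initial boundary value problem, Long time existence, Dispersive boundary layer, Compatibility conditions, Zero dispersion limit.
\end{small}

\section{Introduction}

\subsection{General setting}

Long water waves of small amplitude in a channel are commonly described by Boussinesq systems \cite{BCS}. Those of BBM--BBM type read
\begin{equation}\label{Bouss}
\begin{cases}
(1-b\mu\dx^2)\dt\eta+\dx(u+\eps\eta u)=0,\\
(1-d\mu\dx^2)\dt u+\dx(\eta+\frac\eps2u^2)=0,
\end{cases}
\end{equation}
with $b,d>0$. Here $\eta$ is the elevation, $u$ is a horizontal velocity, $\eps$ measures the amplitude and $\mu$ the shallowness. In the regime $\eps\sim\mu\ll1$, nonlinear and dispersive effects become significant at times of order $1/\eps$. On the whole line, solutions exist that long \cite{SX,Burtea} and approximate the water waves equations \cite{BCL}.

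Bona and Chen \cite{BC} used \eqref{Bouss}, with $b=d=1/6$, to describe a wave tank $0<x<L$. They imposed the Dirichlet conditions
\begin{equation}\label{Dir}
(\eta,u)=g(t)\quad\mbox{at the ends of the tank},
\end{equation}
and proved local well-posedness. This was extended to the Bona--Smith family in \cite{ADM}. These results are obtained at fixed $\mu$ and do not reach the time $1/\eps$, as is pointed out in the introduction of \cite{BLM}. For the scalar BBM equation the $H^1$ energy gives global solutions \cite{BB}. For \eqref{Bouss}, even with $g=0$, this energy only satisfies
$$
\frac{d}{dt}\int\eta^2+u^2+\mu\big(b(\dx\eta)^2+d(\dx u)^2\big)=-\eps\int\eta^2\dx u,
$$
which gives a lifespan of order $\mu^{3/4}/\eps\sim\eps^{-1/4}$. To our knowledge, existence on the time scale $1/\eps$ for \eqref{Bouss}--\eqref{Dir} has remained open.

The closest result is due to Bresch, Lannes and M\'etivier \cite{BLM}. They reached this time scale for a wave-structure problem governed by a Boussinesq system with dispersion in one equation only. Other boundary problems for systems of that kind are studied in \cite{LW,BL,LR,BCM}. In \cite{BLM} the dispersive problem has as many boundary conditions as its hyperbolic limit, and the solution is uniformly Lipschitz. The situation for \eqref{Bouss}--\eqref{Dir} is different. Two conditions are imposed at each end, while the hyperbolic limit accepts only one, and we shall see that $\|\dx(\eta,u)\|_{L^2}$ is in general of size $\mu^{-1/2}$.

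We prove here that \eqref{Bouss}--\eqref{Dir} is well posed on the time scale $1/\eps$, uniformly in $\mu$. The proof applies to a general class of dispersive perturbations of hyperbolic systems (Theorem \ref{main}). It gives a dispersive counterpart, in one space dimension, of the theory of small non-characteristic viscous boundary layers \cite{GS,GG}; see also \cite{MZ}.

The strategy is taken from \cite{BLM}. One views the problem as an ODE, imposes compatibility conditions in the form of estimates, bounds the time derivatives, and recovers the spatial information from the equation. Two new ingredients are needed because the Lipschitz bound fails. First, the equation splits the solution into a long wave and a layer, and the sum lies in a Banach algebra that replaces $H^1$. Second, the one term that this algebra cannot handle is a time derivative, up to a bounded remainder. The idea of removing such a term by correcting the energy comes from normal forms \cite{Shatah,HITW}, and one step uses a variant of the paraproduct \cite{Bony}.

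\subsection{Organization of the paper}

Section \ref{sectmodel} presents the class of systems. The results are stated in Section \ref{sectmain}, where the main theorem is reduced to three propositions. They concern the initial data (Section \ref{sectID}), the time derivatives (Section \ref{secttime}) and the space derivatives (Section \ref{sectspace}). Section \ref{sectfinal} concludes the proof and describes the limit.

\subsection{Notations}

- We work on $I=(0,L)$ with $1\le L\le\infty$, and $0<\eps,\delta\le1$. The norms of $L^2(I)$ and $L^\infty(I)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$. We set
$$
\|f\|_\delta=\|f\|+\delta\|\dx f\|,\qquad \|f\|_\sharp=\delta^{-1}\|f\|+\delta\|\dx f\|.
$$
Since $\|f\|_\infty^2\le\|f\|^2+2\|f\|\|\dx f\|$, we have
\begin{equation}\label{Agmon}
\|f\|_\infty\le C\delta^{-1/2}\|f\|_\delta,\qquad\|f\|_\infty\le C\|f\|_\sharp .
\end{equation}
- The set $\partial I$ consists of the finite endpoints of $I$. We write $|f|_\partial=\max_{\partial I}|f|$ and $[f]=f(L)-f(0)$, with $f(\infty)=0$.\\
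- For a function of time, $f_j=\dt^jf$. In particular $f_0=f$.\\
- The letter $C$ denotes constants that depend only on the system. No constant in this paper depends on $\eps$, $\delta$ or $L$, unless this is stated.

\section{The model}\label{sectmodel}

\subsection{Basic equations}

Let $F:\RR^N\to\RR^N$ be smooth, let $D$ be a constant $N\times N$ matrix, and set $F^\eps(U)=\eps^{-1}F(\eps U)$. We consider
\begin{equation}\label{sys}
\begin{cases}
(1-\delta^2D\dx^2)\dt U+\dx F^\eps(U)=0&\mbox{on }I,\\
U=g(t)&\mbox{on }\partial I,\\
U=\Uin&\mbox{at }t=0.
\end{cases}
\end{equation}
When $L<\infty$, $g(t)$ has one value at each end. The following is assumed throughout.

\begin{assumption}\label{ass}
One has $F(0)=0$, and $\uA=F'(0)$ is invertible. There is a smooth matrix $S(V)$, defined near $V=0$, such that $S(V)$ and $S(V)D$ are symmetric positive definite and $S(V)F'(V)$ is symmetric. We set $\uS=S(0)$.
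\end{assumption}

The system \eqref{Bouss} satisfies this assumption, with $\delta^2=\mu$ and
$$
F(\eta,u)=(u+\eta u,\ \eta+u^2/2),\qquad D={\rm diag}(b,d),\qquad S={\rm diag}(1,1+\eta).
$$
So does every system with a strongly convex entropy and nonzero characteristic speeds, if $D={\rm Id}$.

We fix $r>0$ such that, on the ball $B_{2r}$, $S$ is defined and $F$ is a diffeomorphism onto its image. We fix $\Psi\in C_c^\infty(\RR^N;\RR^N)$ with $\Psi\circ F={\rm id}$ on $B_r$. The functions $S$ and $(F')^{-1}$ are only evaluated on $\overline B_r$, and we extend them smoothly from this ball to $\RR^N$.

\subsection{The boundary layer}

This paragraph is only a motivation. The scalar equation $(1-\delta^2\dx^2)\dt v+\lambda\dx v=0$ has the dispersion relation $\omega=\lambda k/(1+\delta^2k^2)$. To a frequency $\omega$ of order one correspond two real wave numbers,
$$
k\approx\omega/\lambda\quad\mbox{ and }\quad k\approx\lambda/(\delta^2\omega),
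$$
with group velocities close to $\lambda$ and $-\delta^2\omega^2/\lambda$. When the long wave leaves the domain, the short one enters it, and it carries the mismatch between the long wave and the boundary data. The same mechanism is classical for the reflection of Rossby waves \cite{Pedlosky}. We therefore expect a layer of amplitude $1$ and wavelength $\delta^2$, which spreads in time and has a bounded norm $\|\cdot\|_\sharp$. Its \emph{time} derivatives should be of order one.

\subsection{Reformulation}

We split the flux as $F^\eps(U)=P+Q$, where $Q=\delta^2D\dx\dt U$. Set $F_j=\dt^j(F^\eps(U))$. The equation and its time derivatives become
\begin{equation}\label{PQ}
U_{j+1}+\dx P_j=0,\qquad P_j+Q_j=F_j,\qquad Q_j=\delta^2D\dx U_{j+1}.
\end{equation}
For $1\le j\le3$ we have
\begin{equation}\label{Fj}
F_j=AU_j+\eps R_j,\qquad A=F'(\eps U),
\end{equation}
where $R_1=0$, $R_2=F''(U_1,U_1)$ and $R_3=3F''(U_1,U_2)+\eps F'''(U_1,U_1,U_1)$, the derivatives of $F$ being evaluated at $\eps U$. We define the long wave and the layer by
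\begin{equation}\label{split}
U^\flat=\eps^{-1}\Psi(\eps P),\qquad U^\sharp=U-U^\flat.
\end{equation}

\section{Statement of the main result and sketch of the proof}\label{sectmain}

\subsection{Reduction to an ODE}

The boundary data are measured by
$$
\mathfrak n(g)=\sum_{k\ge0}\|g\|_{H^5(J_k)},\qquad J_k=(kL,(k+1)L).
$$
For $L=\infty$ this means $\mathfrak n(g)=\|g\|_{H^5(\RR_+)}$. In all cases $\mathfrak n(g)$ controls the $H^5(\RR_+)$ norm of $g$, hence $\sup|g_j|$ for $j\le4$.

\begin{proposition}\label{propODE}
Let $\Uin\in H^3(I)$ and $\mathfrak n(g)<\infty$, with $\Uin=g(0)$ on $\partial I$. Then \eqref{sys} has a unique maximal solution in $C^1([0,T^*);H^3(I))$, and it belongs to $C^4([0,T^*);H^3(I))$. If $T^*<\infty$, then $\|U(t)\|_\infty$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $\mathcal R(f,\beta)$ be the solution of $(1-\delta^2D\dx^2)v=f$ with $v=\beta$ on $\partial I$. The problem is equivalent to $\dt U=\mathcal R(-\dx F^\eps(U),g'(t))$ with $U(0)=\Uin$. For fixed $\delta$, the right-hand side is the sum of a smooth map of $H^3$ into itself and of a $C^3$ function of time. The Cauchy--Lipschitz theorem therefore applies. By Moser's inequality, the first term grows linearly in $\|U\|_{H^3}$ as long as $\|U\|_\infty$ is bounded. This gives the last assertion.
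\end{proof}

\subsection{Compatibility conditions}

When $\delta=0$, the first two time derivatives of the solution at $t=0$ are
$$
\widehat U_1=-\dx F^\eps(\Uin),\qquad \widehat U_2=-\dx\big(F'(\eps\Uin)\widehat U_1\big).
$$
Given $M\ge1$, we assume that
\begin{equation}\label{H0}
\|\Uin\|_{H^3}\le M,\qquad\mathfrak n(g)\le M,\qquad\Uin=g(0)\ \mbox{ on }\partial I.
\end{equation}
Following \cite{BLM}, we impose the next compatibility conditions only approximately:
\begin{equation}\label{CC}
|g'(0)-\widehat U_1|_\partial\le M\delta^{3/2},\qquad|g''(0)-\widehat U_2|_\partial\le M\delta^{1/2}.
\end{equation}
They hold, for instance, if $\Uin$ vanishes near $\partial I$ and $g(0)=g'(0)=g''(0)=0$. The quantity to be controlled is
$$
\cE(t)=\sum_{j=0}^3\|U_j(t)\|_\delta .
$$

\begin{proposition}\label{propID}
Under \eqref{H0} and \eqref{CC}, one has $\cE(0)\le M_0$, where $M_0$ depends only on $M$ and on the system.
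\end{proposition}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $M\ge1$. There are $\eps_0,\tau,C_*>0$ with the following property. For all $\eps\in(0,\eps_0]$, $\delta\in(0,1]$ and $L\in[1,\infty]$, and all data satisfying \eqref{H0} and \eqref{CC}, the solution of \eqref{sys} has a lifespan
$$
T^*>\tau/\eps .
$$
Moreover, for $0\le t\le\tau/\eps$,
$$
\cE(t)+\|\dx U^\flat\|_\infty+\sum_{j=0}^2\big(\|U_j\|_\infty+\|U_j^\flat\|_{H^1}+\|U_j^\sharp\|_\sharp\big)\le C_* .
$$
In particular, this applies to \eqref{Bouss}--\eqref{Dir} for all $b,d>0$ and $\mu\in(0,1]$.
\end{theorem}

\begin{remark}
No relation between $\eps$ and $\delta$ is required. The assumption on $g$ expresses that the wavemaker supplies a bounded amount of energy. It holds, uniformly in $L$, if $(1+t)g_j\in L^2(\RR_+)$ for $j\le5$. A forcing that keeps an amplitude of order one during the whole time $1/\eps$ is not covered.
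\end{remark}

We next describe the solution on the half-line. The matrix $D^{-1}\uA$ is self-adjoint for the scalar product defined by $\uS D$, so its eigenvalues are real and nonzero. Let $E_-$ be its negative spectral subspace, and consider
\begin{equation}\label{lim}
\dt W+\uA\dx W=0,\qquad W(t,0)-g(t)\in E_-,\qquad W(0)=\Uin .
\end{equation}
This is the boundary condition that the viscosity matrix $D$ would select \cite{GS}. The part of the data that it discards is $m(t)=g(t)-W(t,0)$.

\begin{theorem}\label{thmlim}
In the setting of Theorem \ref{main}, let $L=\infty$ and $\theta=\big((\eps+\delta^2)(1+t)\big)^{1/2}$. There is $C_M$ such that, for $0\le t\le\tau/\eps$, one has $\|U(t)-W(t)\|\le C_M\theta$ and
\begin{equation}\label{defect}
\Big|\Big(\delta^2\int_I\uS D\dx U\cdot\dx U\,dx\Big)^{1/2}-\Big(\int_0^t|\uS\,\uA m\cdot m|\,ds\Big)^{1/2}\Big|\le C_M\theta .
\end{equation}
\end{theorem}

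For \eqref{Bouss}, the condition in \eqref{lim} prescribes $\sqrt b\,\eta+\sqrt d\,u$. In the case of Bona and Chen this is the incoming characteristic variable, so that at leading order long waves leave the tank without reflection as long waves. By \eqref{defect}, if $m\ne0$ then $\|\dx U\|$ is of size $1/\delta$ for small $\theta$. The weight $\delta$ in $\cE$ therefore cannot be improved.

For fixed $\eps$, the layer solves a nonlinear wave equation in characteristic coordinates.

\begin{corollary}\label{coro}
Let $L=\infty$ and $\eps\le\eps_0$. Fix data that satisfy \eqref{H0}, and \eqref{CC} for all $\delta$. Every sequence $\delta\to0$ has a subsequence along which $U^\flat\to\overline U$ and $U^\sharp(t,\delta^2y)\to Z(t,y)$, locally uniformly on $[0,\tau/\eps]\times[0,\infty)$. The function $\overline U$ is a Lipschitz solution of $\dt\overline U+\dx F^\eps(\overline U)=0$ with $\overline U(0)=\Uin$. The function $Z\in W^{1,\infty}(0,\tau/\eps;H^1(\RR_+))$ solves
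$$
D\dt\partial_yZ=F^\eps(\overline U(t,0)+Z)-F^\eps(\overline U(t,0)),\quad Z(t,0)=g(t)-\overline U(t,0),\quad Z(0,y)=0.
$$
\end{corollary}

\subsection{Outline of the proof}

We use a continuity argument. Let $K\ge M$, assume \eqref{H0}, and suppose that
\begin{equation}\label{HK}
\eps K\le c_0,\qquad\cE(t)\le K\quad\mbox{and}\quad\eps\|U(t)\|_\infty\le r\quad\mbox{for }t\in[0,T].
\end{equation}
Here $T<T^*$, and $c_0\le1$ is a small constant depending only on the system. The first step turns the bounds on time derivatives into spatial information.

\begin{proposition}\label{propx}
If $c_0$ is small enough and \eqref{HK} holds, then on $[0,T]$ one has $\eps|U^\flat|\le r$, $F^\eps(U^\flat)=P$, and
\begin{align}
\|P_j\|_{H^1}+\|Q_j\|_\sharp+\|U_j^\flat\|_{H^1}+\|U_j^\sharp\|_\sharp&\le CK\qquad(j\le2),\label{low}\\
\|P_3\|_\delta+\|U_3^\flat\|_\delta+\|U_3^\sharp\|_\delta+\|\dx U^\flat\|_\infty&\le CK.\label{top}
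\end{align}
\end{proposition}

The second step is the energy estimate.

\begin{proposition}\label{propt}
There are a constant $C_1$, independent of $K$, and a function $\gamma(K)$ such that, if \eqref{HK} holds and $\gamma(K)\eps(1+T)\le1$, then
$$
\cE(t)^2\le C_1\big(\cE(0)^2+MK\big)\qquad\mbox{for }t\in[0,T].
$$
\end{proposition}

Proposition \ref{propx} is used in Section \ref{secttime} and proved in Section \ref{sectspace}. Its proof relies only on Lemmas \ref{lemell} and \ref{lemX}, which are independent of \eqref{sys}.

\section{Compatible initial data}\label{sectID}

\subsection{Estimates for the resolvent}

\begin{lemma}\label{lemell}
Let $v\in H^2(I)$ solve $(1-\delta^2D\dx^2)v=f$. Then
\begin{equation}\label{ell1}
\|v\|_\delta\le C\big(\|f\|+\delta^{1/2}|v|_\partial\big)\quad\mbox{ and }\quad\|v\|_\delta\le C\big(\|f\|+\delta^{3/2}|\dx v|_\partial\big).
\end{equation}
If $f\in H^k(I)$ with $k=1$ or $k=2$, then
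\begin{equation}\label{ell2}
\|\dx^kv\|_\delta\le C\big(\|\dx^kf\|+\delta^{1/2-k}|v-f|_\partial\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the equation by $\uS v$ gives
$$
\|v\|_\delta^2\le C\|f\|\|v\|+C\delta^2|v|_\partial|\dx v|_\partial .
$$
By \eqref{Agmon} and the equation, $|v|_\partial\le C\delta^{-1/2}\|v\|_\delta$ and $|\dx v|_\partial\le C\delta^{-3/2}(\|v\|_\delta+\|f\|)$. Using one or the other of these bounds gives \eqref{ell1}.

Next, $\dx^kv$ solves the same equation with right-hand side $\dx^kf$, and $\dx^2v=\delta^{-2}D^{-1}(v-f)$. To get \eqref{ell2}, apply the second inequality of \eqref{ell1} to $\dx v$, or the first one to $\dx^2v$.
\end{proof}

\subsection{Proof of Proposition \ref{propID}}

All functions are taken at $t=0$, and the bounds depend on $M$. For $j\le2$, $U_{j+1}$ solves
$$
(1-\delta^2D\dx^2)U_{j+1}=-\dx F_j,\qquad U_{j+1}=g_{j+1}\ \mbox{ on }\partial I.
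$$

For $j=0$, the right-hand side is $\widehat U_1$, which is bounded in $H^2$. By Lemma \ref{lemell} and the first condition in \eqref{CC}, $\|U_1\|_{H^2}+\delta\|\dx^3U_1\|$ is bounded. Hence $w=U_1-\widehat U_1=\delta^2D\dx^2U_1$ satisfies $\|w\|_{H^1}=O(\delta)$ and $\|w\|_{H^2}=O(1)$. It follows that $\|w\|_{W^{1,\infty}}=O(\delta^{1/2})$.

For $j=1$, the right-hand side $-\dx(AU_1)=\widehat U_2-\dx(Aw)$ is bounded in $H^1$. By the second condition in \eqref{CC}, it differs from $g_2$ by $O(\delta^{1/2})$ on $\partial I$. Lemma \ref{lemell} shows that $U_2$ is bounded in $H^1$.

For $j=2$, the right-hand side is then bounded in $L^2$, by \eqref{Fj}. The first inequality of \eqref{ell1} bounds $\|U_3\|_\delta$.\qed

\section{Uniform estimates of time derivatives}\label{secttime}

In this section we prove Proposition \ref{propt}. We write $a\lesssim b$, or $a=O(b)$, for $|a|\le C(K)b$. The constants denoted by $C$ remain independent of $K$.

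\subsection{Nonlinear estimates}

We equip $H^1(I)$ with the norm
$$
\|f\|_X=\inf\big\{\|f'\|_{H^1}+\|f''\|_\sharp\ :\ f=f'+f''\big\},
$$
where $f'$ and $f''$ denote two functions of $H^1(I)$.

\begin{lemma}\label{lemX}
{\rm (i)} One has $\|f\|_\infty+\|f\|_\delta\le C\|f\|_X$.

{\rm (ii)} If $\Phi$ is smooth, $\Phi(0)=0$ and $\|f\|_X\le R$, then $\|\Phi(f)\|_X\le C(\Phi,R)\|f\|_X$. Moreover $\|fh\|_X\le C\|f\|_X\|h\|_X$.

{\rm (iii)} For $w\in H^1(I)$, one has $\big|\int_If\,\dx w\big|\le C\|f\|_X(\|w\|_\delta+|w|_\partial)$.
\end{lemma}

\begin{proof}
The first point follows from \eqref{Agmon}.

For the second, take a decomposition that realizes the infimum up to a factor $2$. Both $f$ and $f'$ are bounded, so $\|\Phi(f')\|_{H^1}\le C(\Phi,R)\|f'\|_{H^1}$ and
$$
\|\Phi(f)-\Phi(f')\|_\sharp\le C(\Phi,R)\big(\delta^{-1}\|f''\|+\delta\|\dx f\|+\delta\|\dx f'\|\big).
$$
The product estimate is the case $\Phi(f,h)=fh$, after normalization.

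For the third, write $\int f\dx w=[f'w]-\int w\,\dx f'+\int f''\dx w$. The last term is at most $\|f''\|_\sharp\,\delta\|\dx w\|$.
\end{proof}

\subsection{A bilinear estimate}

We call a function of $t\in[0,T]$ \emph{admissible} if it has the form $\frac{d}{dt}\cN+O(1)$ with $\cN\in C^1$ and $\cN=O(1)$. Its integral over $[0,t]$ is then $O(1+t)$. We call $\rho\in C^1([0,T];L^1(I))$ a \emph{density} if $\|\rho\|_{L^1}+\|\dt\rho\|_{L^1}\lesssim1$.

\begin{lemma}\label{lembil}
Let $\rho$ be a density and let $v,w\in C^1([0,T];H^1(I))$ be scalar functions. Assume that each of $v$ and $w$ satisfies one of the two conditions
$$
(\flat)\quad\|f\|_{H^1}+\|\dt f\|\lesssim1,\qquad\qquad(\sharp)\quad\|f\|_\sharp+\|\dt f\|_\delta\lesssim1 .
$$
Then $\int_I\rho\,v\,\dt w\,dx$ is admissible.
\end{lemma}

\begin{proof}
Extend $v$ and $w$ to $\RR$ by even reflection at the endpoints and a cutoff at distance one from $I$. This preserves $(\flat)$ and $(\sharp)$. We decompose $f=\sum_{m\ge0}f^m$ by restricting its Fourier transform in $x$ to disjoint sets.

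\smallskip
\noindent -- {\bf Case $(\flat)$.} We use $\{|\xi|\le1\}$ for $m=0$ and $\{2^{m-1}<|\xi|\le2^m\}$ for $m\ge1$. The Cauchy--Schwarz inequality in $\xi$ gives
$$
\|f^m\|_\infty\le C2^{-m/2}\|f^m\|_{H^1},\qquad\|\dt f^m\|_\infty\le C2^{m/2}\|\dt f^m\| .
$$

\noindent -- {\bf Case $(\sharp)$.} We order the frequencies in the opposite way. We use $\{\delta^2|\xi|>1\}$ for $m=0$ and $\{2^{-m}<\delta^2|\xi|\le2^{1-m}\}$ for $m\ge1$. On the $m$-th set, $\int\xi^{-2}d\xi\le C2^m\delta^2$. For $m\ge1$, its measure is at most $C2^{-m}\delta^{-2}$. Hence, for all $m\ge0$,
$$
\|f^m\|_\infty\le C2^{-m/2}\|f^m\|_\sharp,\qquad\|\dt f^m\|_\infty\le C2^{m/2}\delta\|\dx\dt f^m\| .
$$

In both cases, orthogonality gives a sequence $a_m(t)$ with $\sum a_m^2\lesssim1$ such that
\begin{equation}\label{dyad}
\|v^m\|_\infty+\|w^m\|_\infty\le2^{-m/2}a_m,\qquad\|\dt v^m\|_\infty+\|\dt w^m\|_\infty\le2^{m/2}a_m .
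\end{equation}
For fixed $\delta$, the series of the $f^m$ and of the $\dt f^m$ converge normally in $L^\infty$, because $f\in C^1([0,T];H^1)$. We may therefore set $\cN=\sum_{m<l}\int_I\rho\,v^mw^l$ and write
$$
\int_I\rho\,v\,\dt w=\frac{d\cN}{dt}+\sum_{m\ge l}\int_I\rho\,v^m\dt w^l-\sum_{m<l}\int_I\rho\,\dt v^m\,w^l-\sum_{m<l}\int_I\dt\rho\,v^mw^l .
$$
By \eqref{dyad}, the first two sums are $O\big(\sum_{m,l}2^{-|m-l|/2}a_ma_l\big)=O(1)$. The last sum and $\cN$ are $O\big(\sum_{m,l}2^{-(m+l)/2}a_ma_l\big)=O(1)$.
\end{proof}

\subsection{Traces of the flux}

From now on \eqref{HK} holds. Set $A^\flat=F'(\eps U^\flat)$ and $S^\flat=S(\eps U^\flat)$. By Proposition \ref{propx}, $\|U_j\|_X\le CK$ for $j\le2$. Lemma \ref{lemX} and \eqref{Fj} then give, for $j\le2$,
\begin{equation}\label{small}
\|F_j-\uA U_j\|_X+\|A^\flat-\uA\|_X+\|S^\flat-\uS\|_X+\eps\|R_3\|_X\lesssim\eps .
\end{equation}
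Since $\dt U^\flat$ and $\dx U^\flat$ are bounded, we also have
\begin{equation}\label{Lip}
\|(\dt,\dx)S^\flat\|_\infty+\|(\dt,\dx)A^\flat\|_\infty\lesssim\eps .
\end{equation}

\begin{lemma}\label{lemtrace}
For $j\le2$ and every $k$, one has $\int_{J_k\cap[0,T]}|P_j|_\partial^2\,dt\le CK^2+O(\eps T)$.
\end{lemma}

\begin{proof}
Multiply the first equation of \eqref{PQ} by $2\uS P_j$ and use $P_j=F_j-Q_j$. Since $\uS\,\uA$ and $\uS D$ are symmetric,
$$
\dx\Theta+\dt(\uS\,\uA U_j\cdot U_j)=-2\uS(F_j-\uA U_j)\cdot U_{j+1},
$$
where $\Theta=\uS P_j\cdot P_j-\delta^2\uS DU_{j+1}\cdot U_{j+1}$. Integrate against $\chi=1-2x/L$, with $\chi=1$ if $L=\infty$. By \eqref{small},
$$
\sum_{\partial I}\Theta=\frac{d}{dt}\int_I\chi\,\uS\,\uA U_j\cdot U_j+\frac2L\int_I\Theta+O(\eps).
$$
Both integrals are bounded by $CK^2$. We integrate over $J_k\cap[0,T]$, whose length is at most $L$. Since $U_{j+1}=g_{j+1}$ on $\partial I$ and $\|g_{j+1}\|_{L^2(\RR_+)}\le M\le K$, the result follows.
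\end{proof}

\subsection{The energy identity}

We symmetrize with the long wave only. For $j\le3$, let
$$
e_j=\int_IS^\flat U_j\cdot U_j+\delta^2S^\flat D\dx U_j\cdot\dx U_j ,
$$
so that $C^{-1}\cE^2\le\sum e_j\le C\cE^2$. By \eqref{PQ} and \eqref{Lip},
$$
\tfrac12e_j'=-\int_IS^\flat U_j\cdot\dx P_j+\int_IS^\flat Q_j\cdot\dx U_j+O(\eps).
$$
We integrate the first term by parts, and use $\|P_j\|\le CK$ and $P_j+Q_j=F_j$. This gives
$$
\tfrac12e_j'=-[S^\flat g_j\cdot P_j]+\int_IS^\flat F_j\cdot\dx U_j+O(\eps).
$$
Since $S^\flat A^\flat$ is symmetric, a second integration by parts and \eqref{Lip} yield
\begin{equation}\label{energy}
\tfrac12e_j'=\big[\tfrac12S^\flat A^\flat g_j\cdot g_j-S^\flat g_j\cdot P_j\big]+\int_IS^\flat(F_j-A^\flat U_j)\cdot\dx U_j+O(\eps).
\end{equation}
For $j\le2$, the integral in \eqref{energy} is $O(\eps)$, by \eqref{small} and Lemma \ref{lemX}. For $j=3$, the same argument applies to the contribution of $\eps R_3$. There remains
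$$
\cT=\int_IS^\flat(A-A^\flat)U_3\cdot\dx U_3 .
$$
A direct estimate gives only $\cT\lesssim\eps\|U^\sharp\|\|U_3\|_\infty\|\dx U_3\|\lesssim\eps\delta^{-1/2}$. The next lemma removes this loss.

\subsection{The top order term}

\begin{lemma}\label{lemtop}
The function $\eps^{-1}\cT$ is admissible.
\end{lemma}

\begin{proof}
We use the following conventions. A product of vectors stands for a finite sum of products of their components. The letter $c$ denotes a coefficient that is a smooth function of $(\eps,U^\flat,U^\sharp,U_1^\flat,U_1^\sharp)$. The letter $\beta$ denotes a coefficient that is a smooth function of $\eps U^\flat$. By \eqref{Agmon}, \eqref{low} and \eqref{top}, the functions $c$, $\dt c$, $\beta$, $\dt\beta$ and $\dx\beta$ are $O(1)$ in $L^\infty$. Since $\|U_j^\sharp\|\lesssim\delta$ for $j\le2$,
\begin{equation}\label{dens}
\delta^{-2}c\,U^\sharp U^\sharp\quad\mbox{ and }\quad\delta^{-2}c\,U^\sharp U_1^\sharp\quad\mbox{ are densities.}
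\end{equation}

\noindent -- {\bf a) Reduction to three types of terms.} By Proposition \ref{propx}, $Q=F^\eps(U)-F^\eps(U^\flat)$. Taylor's formula, applied to this identity and to its second time derivative, gives
\begin{align}
Q&=A^\flat U^\sharp+c\,U^\sharp U^\sharp,\label{Q0}\\
Q_2&=A^\flat U_2^\sharp+c\,U^\sharp U_2+c\,U^\sharp+c\,U_1^\sharp .\label{Q2}
\end{align}
Since $Q=\delta^2D\dx U_1$, \eqref{Q0} implies $U^\sharp=\delta^2\beta\,\dx U_1+c\,U^\sharp U^\sharp$. Thus $A-A^\flat$ has the two expansions
\begin{equation}\label{AA}
A-A^\flat=\eps\,c\,U^\sharp,\qquad A-A^\flat=\eps\delta^2\beta\,\dx U_1+\eps\,c\,U^\sharp U^\sharp .
\end{equation}
In $\cT$ we substitute $\dx U_3=\delta^{-2}D^{-1}Q_2$, and then \eqref{Q2}. We use the second expansion in \eqref{AA} for the term $A^\flat U_2^\sharp$, and the first one for the three other terms. By \eqref{dens}, $\eps^{-1}\cT$ is a finite sum of terms
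$$
\cT_1=\int_I\rho\,U_3,\qquad\cT_2=\int_I\rho\,v\,U_3,\qquad\cT_3=\int_I\beta\,\dx U_1\,U_2^\sharp\,U_3,
$$
where $\rho$ is a density and $v$ is a component of $U_2^\flat$ or of $U_2^\sharp$.

\smallskip
\noindent -- {\bf b) The terms $\cT_1$ and $\cT_2$.} We have $\cT_1=\frac{d}{dt}\int\rho\,U_2-\int\dt\rho\,U_2$, and $U_2$ is bounded. So $\cT_1$ is admissible.

By \eqref{low} and \eqref{top}, $U_2^\flat$ satisfies $(\flat)$ and $U_2^\sharp$ satisfies $(\sharp)$. Since $U_3=\dt U_2^\flat+\dt U_2^\sharp$, Lemma \ref{lembil} shows that $\cT_2$ is admissible.

\smallskip
\noindent -- {\bf c) The term $\cT_3$.} The contribution of $U_1^\flat$ is $O(\|\dx U_1^\flat\|\|U_2^\sharp\|_\infty\|U_3\|)=O(1)$. For $U_1^\sharp$ we first integrate by parts in $x$:
\begin{multline*}
\int_I\beta\,\dx U_1^\sharp\,U_2^\sharp U_3=[\beta U_1^\sharp U_2^\sharp g_3]-\int_I\dx\beta\,U_1^\sharp U_2^\sharp U_3\\
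-\int_I\beta\,U_1^\sharp U_2^\sharp\,\dx U_3-\int_I\beta\,U_1^\sharp\,\dx U_2^\sharp\,U_3 .
\end{multline*}
The first two terms on the right are $O(1)$. The third is $O(\|U_1^\sharp\|_\infty\|U_2^\sharp\|\|\dx U_3\|)=O(1)$. In the fourth, and only there, we integrate by parts in time:
\begin{multline*}
\int_I\beta\,U_1^\sharp\,\dx U_2^\sharp\,U_3=\frac{d}{dt}\int_I\beta\,U_1^\sharp\,\dx U_2^\sharp\,U_2\\
-\int_I\dt(\beta U_1^\sharp)\,\dx U_2^\sharp\,U_2-\int_I\beta\,U_1^\sharp\,\dx U_3^\sharp\,U_2 .
\end{multline*}
In each of the three integrals on the right, $\beta U_1^\sharp$ or its time derivative is $O(\delta)$ in $L^2$. The factor $\dx U_2^\sharp$ or $\dx U_3^\sharp$ is $O(\delta^{-1})$ in $L^2$, and $U_2$ is $O(1)$ in $L^\infty$. These integrals are therefore $O(1)$, and $\cT_3$ is admissible.
\end{proof}

\subsection{Proof of Proposition \ref{propt}}

We take $\gamma(K)$ so large that all the terms $O(\eps(1+T))$ below, and the remainder in Lemma \ref{lemtrace}, are at most $1$. It remains to integrate the boundary terms of \eqref{energy}. The terms that are quadratic in $g_j$ contribute at most $CM^2$. By Lemma \ref{lemtrace}, for $i\le4$ and $j\le2$,
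\begin{equation}\label{bdry}
\int_0^T|g_i|_\partial|P_j|_\partial\,dt\le CK\sum_k\|g_i\|_{L^2(J_k)}\le CMK .
\end{equation}
This handles $j\le2$. For $j=3$ we write, at each endpoint,
$$
S^\flat g_3\cdot P_3=\dt(S^\flat g_3\cdot P_2)-S^\flat g_4\cdot P_2+O(\eps).
$$
Since $|g_3|_\partial\le CM$ and $|P_2|_\partial\le CK$, \eqref{bdry} bounds the time integral of this term by $CMK+O(\eps T)$. We now integrate \eqref{energy}, sum over $j$ and use Lemma \ref{lemtop}. We obtain
$$
\cE(t)^2\le C\big(\cE(0)^2+M^2+MK\big)+O(\eps(1+T)).
$$
Since $1\le M\le K$, this proves the proposition.\qed

\section{Estimates of $x$-derivatives}\label{sectspace}

We now prove Proposition \ref{propx}. We repeatedly use $\eps K\le c_0\le1$.

\subsection{Estimates for the flux}

Let $j\le2$. By \eqref{PQ},
$$
\|Q_j\|\le C\delta K,\qquad\|\dx P_j\|\le K,\qquad P_j=F_j-Q_j,\qquad\dx Q_j=\dx F_j+U_{j+1}.
$$
Hence
\begin{equation}\label{recover}
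\|F_j\|_X\le\|P_j\|_{H^1}+\|Q_j\|_\sharp\le C\big(K+\|F_j\|_\delta\big).
\end{equation}
We show by induction that $\|F_j\|_\delta+\|U_j\|_X\le CK$ for $j\le2$.

For $j=0$, the bound $\|F_0\|_\delta\le CK$ follows from \eqref{HK}. Thus $\|F_0\|_X\le CK$. Since $\eps U=\Psi(\eps F_0)$, Lemma \ref{lemX} gives $\|U\|_X\le CK$.

Let $j=1$ or $2$. By the induction hypothesis and Lemma \ref{lemX}, $\eps\|R_j\|_X\le C\eps K^2\le CK$. Since $\delta\|\dx A\|\le C\eps K$, \eqref{Fj} gives
$$
\|F_j\|_\delta\le CK+C\eps K\|U_j\|_\infty .
$$
On the other hand, $U_j=A^{-1}(F_j-\eps R_j)$ and $\|A^{-1}-\uA^{-1}\|_X\le C\eps K$. With \eqref{recover}, this yields
$$
\|U_j\|_X\le CK+C\eps K\|U_j\|_X .
$$
The last term is finite, and it is absorbed if $c_0$ is small. This completes the induction. The bounds on $P_j$ and $Q_j$ in \eqref{low} follow from \eqref{recover}.

For $j=3$ we now have $\|F_3\|\le CK$. By \eqref{PQ},
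$$
(1-\delta^2D\dx^2)P_3=F_3,\qquad\dx P_3=-g_4\ \mbox{ on }\partial I.
$$
The second inequality of \eqref{ell1} gives $\|P_3\|_\delta\le CK$.

\subsection{Estimates for the long wave and the layer}

Since $\eps\|P\|_\infty\le Cc_0$, for small $c_0$ the function $\eps P$ takes its values in $F(B_r)$. Hence $\eps|U^\flat|\le r$ and $F^\eps(U^\flat)=P$. Moreover $\|\dx P\|_\infty=\|U_1\|_\infty\le CK$. This bounds $\|\dx U^\flat\|_\infty$, and shows that the derivatives of $\Psi$, evaluated at $\eps P$, are bounded in $W^{1,\infty}(I)$. Now
\begin{gather*}
U_1^\flat=\Psi'P_1,\qquad U_2^\flat=\Psi'P_2+\eps\Psi''(P_1,P_1),\\
U_3^\flat=\Psi'P_3+3\eps\Psi''(P_1,P_2)+\eps^2\Psi'''(P_1,P_1,P_1).
\end{gather*}
Since $H^1$ is an algebra, $\|U_j^\flat\|_{H^1}\le CK$ for $j\le2$, and $\|U_3^\flat\|_\delta\le CK$. By difference, $\|U_j^\sharp\|_\delta\le CK$ for $j\le3$.

Finally, $U^\sharp=\Lambda Q$ with $\Lambda=\int_0^1\Psi'(\eps P+s\eps Q)\,ds$. For $j\le2$, $\eps P_j$ and $\eps Q_j$ are bounded by $C$ in $L^\infty$, and so is $\dt^j\Lambda$. Therefore
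$$
\|U_j^\sharp\|\le C\sum_{i\le j}\|Q_i\|\le C\delta K\qquad(j\le2).
$$
This completes the proof of \eqref{low} and \eqref{top}.\qed

\section{Proof of the main Theorem}\label{sectfinal}

\subsection{Proof of Theorem \ref{main}}

Let $M_0$ be given by Proposition \ref{propID}. Choose $K\ge\max(M,2M_0)$ such that
$$
C_1(M_0^2+MK)\le K^2/4 .
$$
By Proposition \ref{propx}, \eqref{HK} implies $\|U\|_\infty\le C_2K$, with $C_2$ independent of $K$. Increasing $C_2$ if necessary, we also have $\|\Uin\|_\infty\le C_2K$. Choose $\eps_0$ and $\tau$ such that
$$
\eps_0K\le c_0,\qquad C_2\eps_0K\le r/2,\qquad\gamma(K)(\eps_0+\tau)\le1 .
$$
At $t=0$ we have $\cE\le K/2$ and $\eps\|U\|_\infty\le r/2$. If \eqref{HK} holds on $[0,T]$ with $T\le\tau/\eps$, then these two stronger bounds hold on $[0,T]$, by Propositions \ref{propx} and \ref{propt}. By continuity, \eqref{HK} holds for every $T<T^*$ with $T\le\tau/\eps$. Proposition \ref{propODE} then gives $T^*>\tau/\eps$. The bounds of the theorem are those of Proposition \ref{propx}.\qed

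\subsection{Proof of Theorem \ref{thmlim}}

The implicit constants now depend only on $M$. Let $(\mathbf e_k)$ be a basis of eigenvectors of $D^{-1}\uA$, orthonormal for $\uS D$, with eigenvalues $\lambda_k$. Let $v^{(k)}$ denote the coordinates of a vector $v$ in this basis. Then
$$
\uS Dv\cdot v=\sum_k(v^{(k)})^2,\qquad\uS\,\uA v\cdot v=\sum_k\lambda_k(v^{(k)})^2 .
$$

\noindent -- {\bf a) The limit problem.} The form $\uS\,\uA$ is negative definite on $E_-$ and positive definite on the positive spectral subspace of $\uA$. By Sylvester's law of inertia, these two spaces are complementary. The boundary condition in \eqref{lim} therefore determines the incoming components of $W$ from $g$ and from the outgoing components. Since $\Uin(0)=g(0)$, the method of characteristics gives a unique solution, and $\sup_t\|W(t)\|_{H^1}\lesssim1$.

\smallskip
\noindent -- {\bf b) The layer.} Let $z=D^{-1}Q=\delta^2\dx U_1$. By \eqref{PQ},
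$$
\dx z=D^{-1}\uA\dx U+D^{-1}U_1+D^{-1}\dx(F_0-\uA U).
$$
Multiply the $k$-th coordinate by $2z^{(k)}$ and integrate over $I$. The term containing $D^{-1}U_1$ is $O(\delta^2)$, by Lemma \ref{lemX} (iii). The last term is $O(\eps)$, by \eqref{small} and $\|z\|\lesssim\delta$. After integration in time,
\begin{equation}\label{layer}
\lambda_k\delta^2\|\dx U^{(k)}(t)\|^2+\int_0^tz^{(k)}(s,0)^2\,ds=O(\theta^2).
\end{equation}
If $\lambda_k>0$, both terms on the left are $O(\theta^2)$.

\smallskip
\noindent -- {\bf c) The long wave.} The function $Y=\uA^{-1}P-W$ is bounded in $H^1$ and solves
$$
\dt Y+\uA\dx Y=\uA^{-1}(F_1-\uA U_1)-\delta^2\uA^{-1}D\dx U_2 .
$$
By \eqref{small} and Lemma \ref{lemX} (iii),
\begin{equation}\label{Y}
\frac{d}{dt}\int_I\uS Y\cdot Y=\sum_k\lambda_kY^{(k)}(t,0)^2+O(\eps+\delta^2).
\end{equation}
Moreover $Y=U-W-\uA^{-1}Dz+\uA^{-1}(F_0-\uA U)$. Hence $\|Y-(U-W)\|\lesssim\eps+\delta$, and
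\begin{equation}\label{Ytrace}
Y^{(k)}(t,0)=m^{(k)}(t)-\lambda_k^{-1}z^{(k)}(t,0)+O(\eps).
\end{equation}
If $\lambda_k>0$, then $m^{(k)}=0$. By \eqref{layer} and \eqref{Ytrace}, $Y^{(k)}(\cdot,0)$ is then $O(\theta)$ in $L^2(0,t)$. Integrating \eqref{Y}, we get
$$
\|Y(t)\|^2+\sum_{\lambda_k<0}\int_0^tY^{(k)}(s,0)^2\,ds\lesssim\theta^2 .
$$
This gives $\|U-W\|\lesssim\theta$. With \eqref{Ytrace}, it also shows that $z^{(k)}(\cdot,0)-\lambda_km^{(k)}$ is $O(\theta)$ in $L^2(0,t)$ for every $k$. By \eqref{layer},
$$
\delta\|\dx U^{(k)}(t)\|=|\lambda_k|^{1/2}\|m^{(k)}\|_{L^2(0,t)}+O(\theta)\qquad\mbox{for every }k,
$$
and \eqref{defect} follows.\qed

\subsection{Proof of Corollary \ref{coro}}

By Theorem \ref{main}, $U^\flat$ is uniformly bounded and uniformly Lipschitz in $(t,x)$. Let $Z^\delta(t,y)=U^\sharp(t,\delta^2y)$. The $H^1(\RR_+)$ norm of $Z^\delta$ is equivalent to $\|U^\sharp\|_\sharp$, so $Z^\delta$ is bounded in $W^{1,\infty}(0,\tau/\eps;H^1(\RR_+))$. Ascoli's theorem gives the subsequence.

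Since $\|U^\sharp\|\lesssim\delta$, we can pass to the limit in $\dt U+\dx F^\eps(U^\flat)=0$ and in the initial condition. In the variable $y$, the identity $Q=F^\eps(U)-F^\eps(U^\flat)$ reads
$$
D\dt\partial_y\big(U(t,\delta^2y)\big)=\big(F^\eps(U)-F^\eps(U^\flat)\big)(t,\delta^2y).
$$
Locally uniformly, $U^\flat(t,\delta^2y)\to\overline U(t,0)$ and $U(t,\delta^2y)\to\overline U(t,0)+Z(t,y)$. This gives the equation for $Z$ in the sense of distributions. The conditions at $y=0$ and $t=0$ follow from $U(t,0)=g(t)$ and $\Uin(\delta^2y)\to\Uin(0)$.\qed

\end{document}
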